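\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\zz}{\langle z\rangle}

\begin{document}

\title{\bf Finite localizations of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a negative answer, within the class of finite groups, to
Farjoun's question whether localizations preserve nilpotency.

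A homomorphism of groups $G\to H$ is a {\it localization} if it induces a
bijection $\Hom(H,H)\cong\Hom(G,H)$. For every prime $p$ we construct a finite
$p$-group of nilpotency class four which has infinitely many finite non-solvable
localizations. By a theorem of Aschbacher the class cannot be lowered. The same
group has a proper class of infinite localizations. We also show that every
finite simple group is a composition factor of a finite localization of a finite
$p$-group, and that there are solvable non-nilpotent examples of order $p^aq^b$
for each prime $q\ne p$. This settles the case of finite targets and the case
$p=2$, both left open by the recent counterexample of Ivanov--Kadantsev
\cite{IK}.
\end{abstract}

\section{Introduction}

Localizations and cellular covers of groups are the algebraic counterparts of the
two kinds of idempotent functors of homotopy theory; see \cite{F96}, \cite{C00},
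\cite{FGS}. Recall that a homomorphism $\eta:G\to H$ is a {\it localization} if
for every homomorphism $f:G\to H$ there is exactly one endomorphism
$\widetilde f$ of $H$ with $\widetilde f\eta=f$. Equivalently, $\eta$ is the
value at $G$ of an idempotent coaugmented functor on groups. Reversing the arrows
gives the notion of a {\it cellular cover}.

Two problems have shaped both theories. One is to find the properties which pass
from a group to its localizations or covers. The other is to decide whether a
given group has a set or a proper class of them. G\"obel, Rodr\'{\i}guez and
Str\"ungmann \cite{GRSt} treated the second problem for cellular covers of
cotorsion-free modules, by building modules with very few endomorphisms. Finite
simple groups are known to have arbitrarily large localizations \cite{GRS},
\cite{GS}.

The main test case for the first problem is nilpotency. Cellular covers of
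nilpotent groups are nilpotent and those of finite groups are finite \cite{FGS}.
In the 1990s Farjoun asked whether every localization of a nilpotent group is
nilpotent, and whether every localization $G\to H$ of a finite $p$-group is
surjective.

Let us recall what is known. Nilpotency of class at most two is preserved
\cite{Li}, \cite{C00}. Aschbacher \cite{As} studied the question for finite $H$
and proved that $G\to H$ is then onto if $G$ has class at most three. The answers
are positive for right exact localization functors \cite{AIP}, and nilpotency is
preserved by the functors induced by binomial rings \cite{IKK}. Very recently
Ivanov and Kadantsev \cite{IK} found a non-nilpotent localization of a finite
$p$-group. They pose as open problems the case of localizations between finite
groups and the case $p=2$; see \cite[Questions 3 and 4]{IK}.

In the present paper we solve both problems. For each prime $p$ we write down a
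group $G_p$ of class four, of order $p^{39}$ if $p$ is odd and $2^{36}$ if $p=2$,
which has infinitely many {\it finite} non-solvable localizations
(Theorem~\ref{class-four}). Together with Aschbacher's theorem this shows that
four is the exact class at which Farjoun's question fails for finite groups. The
group $G_p$ also has localizations of arbitrarily large cardinality
(Theorem~\ref{large}). If the class is allowed to grow, then the composition
factors of a finite localization are subject to no restriction: every finite
group occurs as a subgroup, and as a quotient of a subnormal subgroup, of a
finite localization of a finite $p$-group. Assuming that the target is finite and
solvable does not restore a positive answer either. See Theorem~\ref{prescribed}
and Corollary~\ref{all-groups}.

All examples come from one construction, Theorem~\ref{construction}, which does
not use \cite{IK}. We start from a group $L$ and a $p$-subgroup $S$ sharing a
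central element $z$, such that the homomorphisms $S\to L$ {\it which fix $z$} are
well behaved. We bury $S$ so deeply in a $p$-group $G$ that every homomorphism
$G\to L$ kills it, and we make $z$ a commutator in a rigid subgroup of $G$ of
class two. The group $H$ is obtained by attaching to $G$ a finite power of a
normal subgroup of $L$. Rigidity forces each homomorphism $G\to H$ either to kill
$S$ or to fix $z$, and in both cases it extends uniquely. The proofs for finite
$H$ are elementary. For infinite $H$ we quote theorems of Borel--Tits and
Dugas--G\"obel.

Finally, these results carry over to spaces. Pointed mapping spaces between
aspherical spaces are homotopically discrete, so a localization $G\to H$ gives a
homotopical localization $K(G,1)\to K(H,1)$; see \cite{C00}. Hence the nilpotent
space $K(G_p,1)$ has a proper class of localizations, and infinitely many of them
have finite non-solvable fundamental group.

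\section{Rigid groups of class two}

Throughout, $p$ is a fixed prime, maps act on the left and
$[a,b]=aba^{-1}b^{-1}$. For a finite group $\Gamma$ we write $O_p(\Gamma)$ for
its largest normal $p$-subgroup and $O^p(\Gamma)$ for its smallest normal
subgroup of $p$-power index.

We need $p$-groups with very few endomorphisms. As in the classical examples of
Faudree \cite{Fa} and Heineken--Liebeck \cite{HL}, we get them by tying powers to
commutators. This reduces the task to linear algebra.

\begin{lemma}\label{algebra}
Let $s\ge3$, let $V$ be the $\F_p$-space with basis $v_0,\dots,v_{s+1}$ and let
$V_0=\langle v_1,\dots,v_s\rangle$. Define an alternating bilinear product on $V$
by $V_0\cdot V_0=0$ and
$$
v_0\cdot v_i=v_{i-1},\qquad v_{s+1}\cdot v_i=v_{i+1}\quad(1\le i\le s),\qquad
v_0\cdot v_{s+1}=v_{s-1}+v_s .
$$
Then the only linear maps $V\to V$ preserving the product are $0$ and the
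identity.
\end{lemma}

\begin{proof}
Multiplication by $v_0$ is nilpotent with kernel $\langle v_0\rangle$. So a
non-zero ideal contains $v_0$, hence $v_0\cdot V=\langle v_0,\dots,v_s\rangle$,
and hence $v_{s+1}=v_{s+1}\cdot v_s$. Thus $V$ is simple, and a non-zero
endomorphism $g$ is bijective.

If $v\in V_0$, then $\dim (v\cdot V)\le2$. If $v\notin V_0$, then multiplication
by $v$ is injective on $V_0$, so $\dim(v\cdot V)\ge3$. Therefore $g(V_0)=V_0$.
The maps induced on $V/V_0$ by multiplication with elements of $V_0$ are exactly
those which are diagonal in the basis $v_0,v_{s+1}$. Hence $g$ permutes the two
corresponding lines of $V/V_0$.

Suppose that $g(v_0)\equiv\alpha v_0$ and $g(v_{s+1})\equiv\beta v_{s+1}$ modulo
$V_0$. Then $g(v_{i-1})=\alpha v_0\cdot g(v_i)$ for $1\le i\le s$. So $g(v_s)$
stays in $V_0$ when its indices are lowered up to $s-1$ times, which means that
$g(v_s)=\gamma v_s$ for some $\gamma$. It follows that
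$g(v_i)=\alpha^{s-i}\gamma v_i$ for $0\le i\le s$, and
$g(v_{s+1})=\beta v_{s+1}\cdot g(v_s)=\beta\gamma v_{s+1}$. In particular
$\gamma=1$ and $g(v_0)=\alpha v_0$. The last defining relation gives
$\alpha\beta(v_{s-1}+v_s)=\alpha v_{s-1}+v_s$. Hence $\alpha=\beta=1$ and $g$ is
the identity.

If $g$ interchanges the two lines, the same argument gives
$g(v_i)\in\langle v_{s+1-i}\rangle$ for all $i$. Then $g(v_{s-1}+v_s)$ lies in
$\langle v_1,v_2\rangle$, while by the last relation it is a non-zero multiple of
$v_{s-1}+v_s$. This is impossible since $s\ge3$.
\end{proof}

We now fix some notation. Given integers $e,n,r\ge2$, take $V$ as above with
$s+2=2r+n$ and put
$$
U=\langle v_1,\dots,v_{2r}\rangle\subseteq V_0,\qquad \Omega=V/U\cong\F_p^n .
$$
Choose a bilinear map $\mu:V\times V\to V$ with $\mu(u,v)-\mu(v,u)=u\cdot v$. Let
$\tau$ be the bilinear form on $V$ with $\tau(v_i,v_{r+i})=1$ for $1\le i\le r$
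and with value $0$ on all other pairs of basis vectors. Write $a\mapsto\bar a$
for the reduction $(\Z/p^{e+1})^{s+2}\to V$. We define $T=T(e,n,r)$ to be the set
$(\Z/p^{e+1})^{s+2}\times\F_p$ with the group law
$$
(a,\lambda)(b,\lambda')=
\bigl(a+b+p^e\mu(\bar a,\bar b),\ \lambda+\lambda'+\tau(\bar a,\bar b)\bigr).
$$
Put $z=(0,1)$ and $C=\{(a,0)\mid\bar a=0\}$. The kernel of the natural map
$T\to V$ is the central subgroup $C\times\zz$. Finally let
$$
A=T/\zz,\qquad B=\Ker(T\to\Omega).
$$

\begin{proposition}\label{rigid}
The elements $a\in A$ with $a^{p^e}=1$ form the kernel of $A\to V$, which is
central. Every endomorphism of $A$ induces either $0$ or the identity on $V$.
\end{proposition}

\begin{proof}
In $A$ we have $a^m=ma+\binom m2p^e\mu(\bar a,\bar a)$. As $e\ge2$, this gives
$a^{p^e}=p^ea$, and the first claim follows. So an endomorphism $\varphi$ of $A$
induces a linear map on $V$. Since $[a,b]=p^e(\bar a\cdot\bar b)$, the equation
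$\bar a\cdot\bar b=\bar c$ is equivalent to $[a,b]=c^{p^e}$. It is therefore
preserved by $\varphi$, and Lemma~\ref{algebra} applies.
\end{proof}

The next lemma is the usual lower bound for representations of Heisenberg groups.

\begin{lemma}\label{heisenberg}
Let $F$ be a field of characteristic $\ne p$, and let $c,a_i,b_i$
$(1\le i\le m)$ lie in a finite $p$-subgroup of $\GL_d(F)$. Suppose that $c$
commutes with all $a_i$ and $b_i$, that $[a_i,a_j]=1$ and that
$[a_i,b_j]=c^{\delta_{ij}}$. If $d<p^m$, then $c=1$.

In particular, if $d<p^r$, then every homomorphism $B\to\GL_d(F)$ kills $z$.
\end{lemma}

\begin{proof}
We may assume that $F$ is algebraically closed. If $c\ne1$, then
$c,a_1,\dots,a_m$ have a common eigenvector $w$ with $cw\neq w$. The $p^m$
vectors $b_1^{k_1}\cdots b_m^{k_m}w$ with $0\le k_j<p$ are common eigenvectors of
the $a_i$ with distinct systems of eigenvalues, so $d\ge p^m$.

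For the last statement choose $a_i,b_i\in B$ lying over $v_i,v_{r+i}$
$(1\le i\le r)$. Since $U\cdot U=0$, they satisfy the relations with $c=z$.
\end{proof}

\section{A theorem about constructing localizations}

Let $L$ be a group, $P$ a normal subgroup, $S$ a finite $p$-subgroup and
$z\in S\cap P$ an element of order $p$ which is central in $L$. For a group $X$
containing $z$ we let $\Hom_z(X,L)$ be the set of homomorphisms $X\to L$ which
fix $z$. We call $(S,P,L)$ {\it admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $C_L(P)=\zz$, and no non-trivial quotient of $P$ is a finite
$p$-group.
\item[(A2)] Every homomorphism $P\to L$ which does not kill $z$ maps $P$
isomorphically onto $P$.
\item[(A3)] $L$ embeds in some $\GL_d(F)$ with $F$ a field of characteristic
$\ne p$, and $\Aut(L)$ has finitely many orbits on $\Hom(X,L)$ for each finite
$p$-group $X$.
\item[(A4)] There is a subgroup $E\subseteq S$ such that for every
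$\sigma\in\Hom_z(S,L)$ we have $\sigma(E)\subseteq P$, no non-trivial
automorphism of $P$ fixes $\sigma(E)$ elementwise, and $[P,\sigma(S)]=P$.
\end{enumerate}
Note that (A3) is automatic for finite $L$. We do not require that the maps
$\sigma$ extend to $L$.

Given an admissible triple, take $T=T(e,n,r)$ such that $p^e$ is at least the
exponent of $S$ and $p^r>d$. Through its quotient $\Omega$, the group $T$ acts by
translations on the group $S^\Omega$ of all functions $\Omega\to S$. We identify
$S$ with the constant functions. For a translation invariant subgroup $M$ with
$S\subseteq M\subseteq S^\Omega$ we define the finite $p$-group
\begin{equation}\label{def-G}
G=(M\rtimes T)/\langle(z^{-1},z)\rangle .
\end{equation}
Thus $G=MT$, the two elements called $z$ are identified, and $G/M=A$. The element
$z$ and the subgroup $C$ are central in $G$, and $B$ centralizes $M$.

\begin{theorem}\label{construction}
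Let $(S,P,L)$ be admissible and let $G$ be as in \eqref{def-G}. Suppose that
\begin{equation}\label{deep}
S\subseteq[M,G],\quad\text{and every homomorphism } G\to L\text{ kills }S.
\end{equation}
Then there is a group $H\supseteq G$ with the following properties.
\begin{enumerate}
\item[(i)] $H=NG$, where $N$ is a normal subgroup isomorphic to $P^J$ for a
finite set $J\ne\emptyset$.
\item[(ii)] The inclusion $G\to H$ is a localization.
\end{enumerate}
In particular, $H$ is finite if $P$ is finite.
\end{theorem}

\begin{proof}
Let $\pi:G\to A\to V$ be the canonical map. We first observe that
\begin{equation}\label{dichotomy}
\text{for each }\varphi:G\to A\text{ the induced map }G\to V
\text{ is trivial or equal to }\pi .
\end{equation}
Indeed, $M$ has exponent at most $p^e$, so by Proposition~\ref{rigid} the group
$\varphi(M)$ is central and has trivial image in $V$. Hence $\varphi$ kills
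$[M,G]$, which contains $z$. So $\varphi|_T$ induces an endomorphism of $A$, and
Proposition~\ref{rigid} gives \eqref{dichotomy}.

Let $R$ be the intersection of the kernels of all homomorphisms $G\to A$ and
$G\to L$. By \eqref{deep} and the previous paragraph,
$S\subseteq R\subseteq M$. As $G/R$ embeds in a product of copies of $A$ and $L$,
\begin{equation}\label{radical}
\text{every homomorphism }G\to G/R\text{ kills }R .
\end{equation}
Put $\Sigma=\Hom_z(M,L)$ and
$$
K=\{k\in R\mid\sigma(k)\in P\text{ for all }\sigma\in\Sigma\}.
$$
Conjugation on $M$ by an element of $G$ permutes $\Sigma$, so $K$ is normal in
$G$. Condition (A4) applies to the restriction to $S$ of each $\sigma\in\Sigma$.
In particular $K$ contains $E$, and it clearly contains $z$.

Call $\sigma,\sigma'\in\Sigma$ equivalent if
$\sigma'|_K=\varepsilon\sigma|_K$ for some $\varepsilon\in\Aut(P)$, and choose
representatives $\sigma_j$ $(j\in J)$ of the classes. By (A2) the subgroup $P$ is
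characteristic in $L$, so $J$ is finite by (A3). Let
$$
\rho=(\sigma_j)_{j\in J}:M\to L^J,\qquad N=P^J ,
$$
so that $\rho(K)\subseteq N$. The evaluation maps $M\to S\subseteq L$ at the
points of $\Omega$ belong to $\Sigma$ and separate the elements of $M$. Hence
$J\ne\emptyset$ and $\rho$ is injective on $K$.

Let us call a homomorphism $u:K\to N$ {\it regular} if each of its components is
the restriction of a member of $\Sigma$. Next we show that
\begin{equation}\label{universal}
\text{if $u$ is regular, then $u=\alpha\rho|_K$ for exactly one endomorphism
$\alpha$ of $N$.}
\end{equation}
We can work with one component $\sigma|_K$ at a time. There are $j$ and
$\varepsilon$ with $\sigma|_K=\varepsilon\sigma_j|_K$, and the $j$-th projection
followed by $\varepsilon$ is a map $\theta:N\to P$ with
$\theta\rho|_K=\sigma|_K$. Conversely, any such $\theta$ sends
$\rho(z)=(z,\dots,z)$ to $z$. So on some factor of $N$, say the $i$-th, it does
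not kill $z$, and by (A2) it restricts to an automorphism $\varepsilon'$ there.
The other factors are then mapped into $C_L(P)$, so they are killed by (A1). Thus
$\varepsilon'\sigma_i|_K=\varepsilon\sigma_j|_K$. This gives $i=j$ by the choice
of representatives, and $\varepsilon'=\varepsilon$ by (A4). Hence
\eqref{universal} holds.

\medskip
We now construct $H$. For $g\in G$ the map $k\mapsto\rho(gkg^{-1})$ is regular.
So there is a unique endomorphism $\alpha_g$ of $N$ with
$$
\alpha_g(\rho(k))=\rho(gkg^{-1})\qquad(k\in K).
$$
By uniqueness, $g\mapsto\alpha_g$ is an action of $G$ on $N$, an element $m\in M$
acts as conjugation by $\rho(m)\in L^J$, and $B$ acts trivially. In $N\rtimes G$
the elements $\rho(k)^{-1}k$ $(k\in K)$ therefore centralize $N$. It follows that
they form a subgroup $\Delta$, which is normalized by $G$ and hence normal. Put
$$
H=(N\rtimes G)/\Delta .
$$
Both $N$ and $G$ meet $\Delta$ trivially, and we view them as subgroups of $H$.
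Then $H=NG$ and $N\cap G=K$, where $k\in K$ is identified with $\rho(k)$. This
proves (i). Since $K\subseteq R\subseteq M$, we have canonical maps
$$
H\to H/NR=G/R\to A\to V .
$$
Let $H_1$ be the kernel of their composite. As $\Ker\pi=M\times C$, we have
$H_1=NMC$, and so
\begin{equation}\label{commute}
B\text{ centralizes }H_1 .
\end{equation}
The rule $\nu mc\mapsto\nu\rho(m)$ for $\nu\in N$, $m\in M$, $c\in C$ is a
homomorphism on $N\rtimes(M\times C)$ which kills $\Delta$. It induces a
homomorphism
$$
\widehat\rho:H_1\to L^J
$$
which is the identity on $N$. We claim that
\begin{equation}\label{detect}
\text{if }h\in NR\text{ and }\widehat\rho(h)\in N,\text{ then }h\in N .
\end{equation}
We may assume that $h\in R$, so $\sigma_j(h)\in P$ for all $j$. Let
$\sigma\in\Sigma$ and write $\sigma|_K=\varepsilon\sigma_j|_K$. Conjugation by
$\sigma(h)$ and conjugation by $\varepsilon\sigma_j(h)$ both send $\sigma(k)$ to
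$\sigma(hkh^{-1})$ for all $k\in K$. By (A4) they agree on $P$, and so
$\sigma(h)\in P\,C_L(P)=P$. Thus $h\in K\subseteq N$, which proves
\eqref{detect}.

\medskip
Finally we prove (ii). Let $f:G\to H$ be a homomorphism. By \eqref{radical} we
have $f(R)\subseteq NR$. According to \eqref{dichotomy} there are two cases.

\smallskip
{\it Case 1: the composite $G\to H\to V$ is trivial.} Then $f(G)\subseteq H_1$.
The components of $\widehat\rho f$ are homomorphisms $G\to L$, so they kill $R$.
By \eqref{detect} we get $f(R)\subseteq N$, and hence
$f(R)=\widehat\rho f(R)=1$. Thus $f$ extends to $H$ through $H/NR=G/R$.

Any extension of $f$ kills $S$, and so it kills $[N,S]$. The group $S$ acts on
the $j$-th factor of $N$ through $\sigma_j$, so $[N,S]=N$ by (A4). Since $H=NG$,
the extension is unique.

\smallskip
{\it Case 2: the composite $G\to H\to V$ is $\pi$.} Then $f(g)g^{-1}\in H_1$ for
all $g\in G$, and in particular $f(M)\subseteq H_1$. By \eqref{commute} the map
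$b\mapsto f(b)b^{-1}$ is a homomorphism $B\to H_1$. Its composite with
$\widehat\rho$ kills $z$, by Lemma~\ref{heisenberg} and the choice of $r$. Hence
$$
\widehat\rho f(z)=\widehat\rho(z)=(z,\dots,z),
$$
and so all components of $\widehat\rho f|_M$ belong to $\Sigma$. By the
definition of $K$ this gives $\widehat\rho f(K)\subseteq N$. Now \eqref{detect}
shows that $f(K)\subseteq N$, and $f|_K=\widehat\rho f|_K$ is regular. By
\eqref{universal} there is a unique endomorphism $\alpha$ of $N$ which agrees
with $f$ on $K$.

For $g\in G$ consider the two endomorphisms of $N$ given by
$$
\nu\mapsto\alpha(g\nu g^{-1})\qquad\text{and}\qquad
\nu\mapsto f(g)\alpha(\nu)f(g)^{-1}.
$$
Both restrict on $K$ to the regular map $k\mapsto f(gkg^{-1})$, so they coincide
by \eqref{universal}. Therefore $\nu g\mapsto\alpha(\nu)f(g)$ is a well defined
endomorphism of $H$ extending $f$.

Any extension of $f$ maps $N$ into $N$, by (A1) and because $H/N$ is a finite
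$p$-group. Its restriction to $N$ must then be $\alpha$, so the extension is
unique.
\end{proof}

\section{Three theorems about localizations of $p$-groups}

It remains to find admissible triples and groups $M$ which satisfy \eqref{deep}.
We first take $M$ small in order to control the nilpotency class. Afterwards we
take $M=S^\Omega$, which works for every finite $L$.

\subsection{Finite localizations of a group of class four}

Let $E=\langle x,y\rangle$ be the non-abelian group of order $p^3$ and exponent
$p$ if $p$ is odd, and the quaternion group of order $8$ if $p=2$. Put $z=[x,y]$.
Exponents from $\F_p$ are read as integers in $\{0,\dots,p-1\}$. We take $S=E$,
$e=r=2$ and $n=3$, and choose coordinates $\omega_1,\omega_2,\omega_3$ on
$\Omega$. Let $M\subseteq E^\Omega$ consist of the functions
\begin{equation}\label{def-M}
z^hx^fy^g:\ \omega\mapsto z^{h(\omega)}x^{f(\omega)}y^{g(\omega)},
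\end{equation}
where $f,g:\Omega\to\F_p$ are affine and $h$ is a polynomial function of degree
at most two. (These are polynomial maps in the sense of Lazard and Leibman; cf.\
\cite{Le}.) The set $M$ is a translation invariant subgroup, because
$[x^f,y^g]=z^{fg}$ and $x^fx^{f'}$ equals $x^{f+f'}$ for odd $p$ and
$x^{f+f'}z^{ff'}$ for $p=2$, and likewise for $y$.

Let $G_p$ be the resulting group \eqref{def-G}. Here $|A|=p^{21}$, while
$|M|=p^{18}$ for odd $p$ and $|M|=2^{15}$ for $p=2$. So $G_p$ has order $p^{39}$
or $2^{36}$, respectively.

\begin{lemma}\label{Gp}
The group $G_p$ has nilpotency class four and $E\subseteq[M,G_p]$. If $F$ is a
field of characteristic $\ne p$, then every homomorphism $G_p\to\GL_p(F)$ kills
$E$.
\end{lemma}

\begin{proof}
Write $G=G_p$. Let $Y=\{z^h\mid h\text{ affine}\}$, and let $Q$ be the group of
functions \eqref{def-M} with $f$ and $g$ constant. The difference of a polynomial
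and one of its translates has smaller degree. Hence
\begin{equation}\label{series}
[G,G]\subseteq QC,\qquad[QC,G]\subseteq Y,\qquad[Y,G]\subseteq\zz ,
\end{equation}
and $G$ has class at most four.

Choose $t_j\in T$ which acts on functions by the substitution
$\omega_j\mapsto\omega_j-1$. Then
\begin{align}
[z^{\omega_i},t_j]&=z^{\delta_{ij}},\label{c1}\\
[z^{\omega_l\omega_i},t_j]&=(z^{\omega_l})^{\delta_{ij}}
\qquad(i,j\ne l),\label{c2}\\
[x^{\omega_i},t_j]&\equiv x^{\delta_{ij}},\qquad
[y^{\omega_i},t_j]\equiv y^{\delta_{ij}}\pmod Y .\label{c3}
\end{align}
Thus $YE\subseteq[M,G]$. In particular $z=[x,y]$ lies in the second derived
subgroup, so the class is exactly four.

Let $\psi:G\to\GL_p(F)$. We apply Lemma~\ref{heisenberg} with $m=2$ to the three
families of relations in turn. By \eqref{c1} we get $\psi(z)=1$. Now $\psi(Y)$ is
central in $\psi(G)$ by \eqref{series}, and \eqref{c2} gives $\psi(Y)=1$. Then
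$\psi(x)$ and $\psi(y)$ are central by \eqref{series}, and \eqref{c3} gives
$\psi(x)=\psi(y)=1$.
\end{proof}

If a field $F$ contains a primitive $2p$-th root of unity, then $E$ embeds in
$\SL_p(F)$ with $z$ generating the centre. For odd $p$ use the matrix
${\rm diag}(1,\zeta,\dots,\zeta^{p-1})$, with $\zeta$ of order $p$, and a cyclic
permutation matrix. For $p=2$ use the usual representation of the quaternion
group. We call an automorphism of $\SL_p(F)$ {\it standard} if it is conjugation
by an element of $\GL_p(F)$, possibly composed with the inverse transpose.

\begin{proposition}\label{SL}
Let $F$ be a field containing a primitive $2p$-th root of unity. Suppose that
every injective endomorphism of $\SL_p(F)$ is a standard automorphism. Then there
is a localization $G_p\subseteq H$ in which $H$ is an extension of $\SL_p(F)^J$
by a finite $p$-group, with $J$ finite and non-empty.
\end{proposition}

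\begin{proof}
By Theorem~\ref{construction} and Lemma~\ref{Gp} it suffices to show that
$(E,L,L)$ is admissible for $L=\SL_p(F)$. Since $|F|\ge5$, the group $L$ is
perfect, its centre is $\zz$, and all its proper normal subgroups are central.
This gives (A1) and, with the hypothesis, (A2). Condition (A3) holds because a
finite $p$-group has only finitely many representations of degree $p$ over $F$,
up to equivalence.

Let $\sigma\in\Hom_z(E,L)$. Then $\sigma(E)$ is a non-abelian $p$-group of degree
$p$, so it is absolutely irreducible. The inverse transpose is inner if $p=2$,
and it inverts $z$ if $p$ is odd. Hence an automorphism of $L$ which fixes
$\sigma(E)$ elementwise is a conjugation, and it is trivial by Schur's lemma.
Finally, $\sigma(E)$ has non-trivial image in the simple group $L/\zz$. So the
normal subgroup $[L,\sigma(E)]$ is not central and equals $L$. This is (A4).
\end{proof}

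\begin{theorem}\label{class-four}
For every prime $p$, the finite $p$-group $G_p$ of class four has infinitely many
non-isomorphic finite non-solvable localizations. More precisely, for each prime
$q\equiv1\pmod{2p}$ there is a localization $G_p\subseteq H$ in which $H$ is an
extension of a non-trivial finite power of $\SL_p(\F_q)$ by a finite $p$-group.
\end{theorem}

\begin{proof}
An injective endomorphism of a finite group is an automorphism. The automorphism
group of $\SL_p(\F_q)$ is generated by the standard automorphisms and the field
automorphisms \cite[Chapter IV]{Di}, and a prime field has no non-trivial
automorphism. So Proposition~\ref{SL} applies. There are infinitely many such
primes $q$, and the orders of the groups $H$ are unbounded.
\end{proof}

\begin{example}
Here the set $J$ can be identified with $\Omega$. We have $K=R$, and
$YE\subseteq K$ by the proof of Lemma~\ref{Gp}. Also $K\subseteq Q$, because
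$G_p/Q$ is the product of $A$ and an elementary abelian group. Let
$\sigma\in\Sigma$. Since $E$ has only one irreducible representation with a given
faithful central character, we may conjugate $\sigma$ so that it is the inclusion
on $E$. By Schur's lemma $\sigma(z^h)=z^{\lambda(h)}$ for a linear form $\lambda$
with $\lambda(1)=1$. On affine functions, $\lambda$ is evaluation at some point
$\omega$. If $f$ and $g$ are affine and vanish at $\omega$, then $\sigma(x^f)$
and $\sigma(y^g)$ centralize $E$. They are therefore scalars, and
$\lambda(fg)=0$. So $\sigma$ is evaluation at $\omega$ on all of $Q$. Distinct
points give distinct kernels on $Y$, and hence $|J|=p^3$.

For instance, the group $G_2$ of order $2^{36}$ has a localization which is an
extension of $\SL_2(\F_5)^8$ by a finite $2$-group.
\end{example}

\subsection{Finite localizations with prescribed composition factors}

\begin{theorem}\label{prescribed}
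Let $\Gamma\ne1$ be a finite group which is generated by its $p$-elements and has
$O_p(\Gamma)=1$. Then there are a finite $p$-group $G$ and a localization
$G\subseteq H$ with $H$ finite, which has a normal subgroup $N$ such that
\begin{enumerate}
\item[(i)] $H/N$ is a $p$-group;
\item[(ii)] $N$ is a non-trivial direct power of $E\rtimes O^p(\Gamma)$, for an
extraspecial $p$-group $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_0$ be the direct sum of the non-trivial simple $\F_p\Gamma$-modules, each
taken $|\Gamma|$ times. The intersection of the kernels of the simple modules is
$O_p(\Gamma)=1$. So $W_0$ is a sum of $|\Gamma|$ copies of a faithful module. Let
$E=W_0\times W_0^*\times\F_p$ with the law
$$
(w,\lambda,c)(w',\lambda',c')=(w+w',\lambda+\lambda',c+c'+\lambda(w')).
$$
This is an extraspecial group whose centre is generated by $z=(0,0,1)$. The group
$\Gamma$ acts on it and fixes $z$. Put $W=E/\zz$ and
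$$
L=E\rtimes\Gamma,\qquad P=E\rtimes O^p(\Gamma),
$$
and let $S\supseteq E$ be a Sylow $p$-subgroup of $L$. We check that $(S,P,L)$ is
admissible. Condition (A3) is clear.

As $\Gamma$ is faithful on $W$, we have $C_L(E)=\zz$ and so $C_L(P)=\zz$. The
module $W$ is a sum of non-trivial simple modules. The normal subgroup
$O^p(\Gamma)$ acts non-trivially on each of them, since a $p$-group has no
non-trivial simple module over $\F_p$. Hence $[W,O^p(\Gamma)]=W$, and so
$[E,O^p(\Gamma)]=E$. A homomorphism from $P$ to a $p$-group kills $O^p(\Gamma)$
and therefore also $E$. This proves (A1).

Let $E\subseteq X\subseteq L$. A normal subgroup of $X$ not containing $z$ meets
$E$ trivially. It thus centralizes $E$ and is trivial. Consequently
\begin{equation}\label{injective}
\text{a homomorphism on $P$ or on $S$ which does not kill $z$ is injective.}
\end{equation}
Every homomorphism $P\to L$ has image in $P$, because $L/P$ is a $p$-group. So
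(A2) follows.

Let $\sigma\in\Hom_z(S,L)$. By \eqref{injective}, $\sigma(S)$ is a Sylow subgroup
of $L$, and $\sigma(E)/\zz$ is an abelian subgroup of $W\rtimes\Gamma$ of order
$|W|$. If its image $D$ in $\Gamma$ were non-trivial, its order would be at most
$$
|D|\,|C_W(D)|\le|\Gamma|\,p^{-|\Gamma|}\,|W|<|W| .
$$
Hence $\sigma(E)=E$. If $\varepsilon\in\Aut(P)$ fixes $E$ elementwise, then
$g^{-1}\varepsilon(g)\in C_P(E)=\zz$ for all $g\in P$. So
$g\mapsto g^{-1}\varepsilon(g)$ is a homomorphism $P\to\zz$, and it is trivial by
(A1). Finally, $[P,\sigma(S)]$ is normal in $L=P\sigma(S)$, and the image of
$\sigma(S)$ is a normal Sylow subgroup of the quotient. Since $L$ is generated by
$p$-elements, this quotient is a $p$-group, and $[P,\sigma(S)]=P$ by (A1). Thus
(A4) holds.

Now choose $e$ and $r$ as required for \eqref{def-G}, choose $n$ with
$p^n\ge p^e|L|$, and take $M=S^\Omega$. Let $T_1$ be a subgroup of $T$ whose
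image $\Omega_1$ in $\Omega$ has order at least $p^e$. For $a\in S$ let
$a_\omega\in M$ have the value $a$ at $\omega$ and the value $1$ elsewhere.
Modulo $[M,T_1]$ the element $a_\omega$ depends only on the coset
$\omega+\Omega_1$. So the constant function $a=\prod_\omega a_\omega$ is
congruent to a product of elements $a_\omega^{|\Omega_1|}=1$. This shows that
$$
S\subseteq[M,T_1].
$$
Taking $T_1=T$ gives the first half of \eqref{deep}. If $\psi:G\to L$, then
$T_1=T\cap\Ker\psi$ has index at most $|L|$ in $T$. Hence
$S\subseteq[M,T_1]\subseteq\Ker\psi$, which is the second half.
Theorem~\ref{construction} completes the proof.
\end{proof}

\begin{corollary}\label{all-groups}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] For every prime $q\ne p$, some finite $p$-group has a localization
which is solvable, not nilpotent, and of order $p^aq^b$.
\item[(ii)] For every finite group $X$, some finite $p$-group has a finite
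localization $H$ such that $X$ is both a subgroup of $H$ and a quotient of a
subnormal subgroup of $H$. In particular, every finite simple group occurs as a
composition factor.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\Gamma$ be the semidirect product of a non-trivial simple
$\F_q[\Z/p]$-module by $\Z/p$, and apply Theorem~\ref{prescribed}. The group $H$
is solvable of the required order. It is not nilpotent, since the $q$-group
$O^p(\Gamma)$ acts non-trivially on $E$.

(ii) Choose a prime $q\neq p$ and let $X_1=(\Z/q)\wr X$ be the regular wreath
product. Then $X_1$ maps onto $X$ and $O_p(X_1)=1$. Choose $m\ge\max(5,p)$ such
that $X$ embeds in the alternating group $\Alt(m)$. Let $\Gamma$ be the normal
closure of $\Alt(m)$ in $X_1^m\rtimes\Alt(m)$. The latter group has no
non-trivial normal $p$-subgroup, so $O_p(\Gamma)=1$. Being generated by copies of
$\Alt(m)$, the group $\Gamma$ is perfect and generated by $p$-elements. It
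contains $X$. It also contains all tuples $(g,g^{-1},1,\dots,1)$, so its normal
subgroup $\Gamma\cap X_1^m$ maps onto $X$. In Theorem~\ref{prescribed} the group
$\Gamma=O^p(\Gamma)$ is both a subgroup and a quotient of $N$, and the claim
follows.
\end{proof}

\subsection{Localizations of arbitrarily large size}

We return to the group $G_p$ and to the question of a set versus a proper class.
We use the following two results.
\begin{itemize}
\item (Dugas--G\"obel \cite{DG}.) Every field of characteristic $0$ is contained
in a field whose only endomorphism is the identity.
\item (Borel--Tits \cite[Theorem (A)]{BT}, for the group $\SL_p$.) Let $F$ and
$F'$ be infinite fields and let $\mathbf X$ be a connected, absolutely almost
simple algebraic group over $F'$. Every homomorphism
$\SL_p(F)\to\mathbf X(F')$ with Zariski dense image is induced by a field
embedding $F\to F'$ followed by an $F'$-isogeny $\SL_p\to\mathbf X$.
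\end{itemize}

\begin{theorem}\label{large}
For every prime $p$ and every cardinal $\kappa$ there is a localization
$G_p\subseteq H$ such that $|H|\ge\kappa$ and $H$ contains a non-abelian free
group. In particular, $G_p$ has a proper class of non-isomorphic localizations.
\end{theorem}

\begin{proof}
By the theorem of Dugas and G\"obel there is a field $F\supseteq\mathbb C$ with
$|F|\ge\kappa$ and with no endomorphism other than the identity. Let
$\varepsilon$ be an injective endomorphism of $\SL_p(F)$, and let $\mathbf Y$ be
the Zariski closure of its image over an algebraic closure of $F$. The group
$\SL_p(F)$ is perfect and has no proper subgroup of finite index. So $\mathbf Y$
is connected and not solvable, and it maps onto a simple algebraic group
$\mathbf X$. By the theorem of Borel and Tits, $\mathbf X$ is isogenous to
$\SL_p$. Comparing dimensions we get $\mathbf Y=\SL_p$.

The same theorem now applies to $\varepsilon$ itself, with $F'=F$. The field
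embedding is the identity, so $\varepsilon$ is given by an $F$-isogeny
$\SL_p\to\SL_p$. As $\SL_p$ is simply connected and the characteristic is $0$,
this isogeny is an automorphism of algebraic groups. Hence $\varepsilon$ is
standard. Proposition~\ref{SL} yields a localization $G_p\subseteq H$ with
$\SL_p(F)\subseteq H$. Thus $|H|\ge\kappa$, and $H$ contains $\SL_2(\Z)$ and
hence a non-abelian free group.
\end{proof}

\end{document}
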